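\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[bookmarks=false]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
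\newcommand{\dia}[1]{{\langle #1 \rangle}}
\newcommand{\lb}{{[\![}}
\newcommand{\rb}{{]\!]}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title[Semistability and $\mu$ for tame families]{Semistability and Greenberg's $\mu=0$ conjecture for tame families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Selmer groups in tame families, meaning tamely ramified cyclic extensions of degree $p^n$ with a bounded number of ramified primes. For a mod-$p$ Galois representation that is two-dimensional or multiplicity-free, we show that the least possible $\mu$-invariant is the largest Euler characteristic of a subrepresentation. We deduce the tame analog of Greenberg's $\mu=0$ conjecture for every elliptic curve over every number field and for every prime $p$, Eisenstein primes included, together with a formula for $\mu$ across the isogeny class. We also prove $\mu=0$ for a suitable lattice in each critical twist of a newform. The cyclotomic conjecture is not proved here.
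\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
Mazur and Tate \cite{MT} proposed an Iwasawa theory in which the cyclotomic tower is replaced by a finite abelian extension, which may be tamely ramified. Wake \cite{wake} showed that Eisenstein congruences prove a case of Kato's main conjecture for such \emph{tame families}, and suggested applying them to other motives. The invariant at the center of his paper is the order of vanishing of a tame $L$-function modulo $p$. That order is meaningful only when the function is non-zero modulo $p$. So a first question about any tame family is the value of its $\mu$-invariant.

For the cyclotomic tower this question is an open problem. Greenberg conjectured that, at an ordinary prime, every isogeny class of elliptic curves over $\Q$ contains a curve with $\mu=0$ \cite[Conjecture 1.11]{greenberg}. At an Eisenstein prime, $\mu$ really does depend on the curve, as Mazur discovered \cite{mazur}.

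In this paper, we answer the algebraic form of the question for tame families. Global duality gives a lower bound for $\mu$ in terms of subrepresentations, and we prove that the bound is attained. In particular, the tame analog of Greenberg's conjecture holds over every number field and at every prime, with no hypothesis on the reduction type or on the Galois image.

The results have three limitations. They say nothing about the cyclotomic $\mu$-invariant. They concern Selmer groups, and we do not prove the statements about $L$-values that Kato's conjecture would attach to them. Finally, our conductors have boundedly many prime factors but are not prime, so the distribution of the prime-level invariants of \cite{wake} is not determined here.

\subsubsection{The isogeny class of $X_0(11)$}
There are three elliptic curves over $\Q$ of conductor $11$: the curves $E_0=X_1(11)$ and $E_1=X_0(11)$, and a third curve $E_2$. Their real periods are in the ratio $25:5:1$, and their cyclotomic $\mu$-invariants at $5$ are $0$, $1$ and $2$ (see \cite[Section 5]{greenberg}).

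Theorem \ref{thm:elliptic} below produces, for every $n$, a cyclic field $L$ of degree $5^n$ in which $5$ splits completely and such that
\[
\#\Sha(E_i/L)[25]=5^{\,i\cdot 5^n+O(1)} \qquad (i=0,1,2).
\]
The \emph{differences} between the three exponents are explained by the periods, through a formula of Cassels. What needs proof is that nothing else contributes, so that the exponent for $E_0$ is bounded. We prove this for an arbitrary isogeny class.

\subsection{A formula for $\mu$}
\label{subsec:formula}
Throughout, we fix
\begin{itemize}
\item a prime $p$ and a finite field $\F$ of characteristic $p$,
\item a number field $F$,
\item a finite set $\Sigma$ of places of $F$ containing those above $p$ and $\infty$.
\end{itemize}
A \emph{module} is a finite-dimensional $\F$-vector space $V$ with a continuous action of $G_F$. It is \emph{multiplicity-free} if its composition factors are pairwise non-isomorphic. A \emph{Selmer structure} on $V$ is a choice of subspaces $\cL_v\subset H^1(F_v,V)$ for $v\in\Sigma$. Submodules inherit a structure by taking preimages, and quotients by taking images. Define
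\[
e(V)=\sum_{v\in\Sigma}\big(\dim\cL_v-\dim H^0(F_v,V)\big),\qquad \mu(V)=\max_{W\subset V}e(W),
\]
where $W$ runs over all submodules, including $0$ and $V$. We call $V$ \emph{semistable} if $e(V)=\mu(V)=0$.

Let $L/F$ be a finite extension in which $\Sigma$ splits completely. Let $Q$ be a finite set of places of $F$, disjoint from $\Sigma$, such that $V$ and $L$ are unramified outside $\Sigma\cup Q$. We write $\Sel^Q(L,V)$ for the group of classes in $H^1(L,V)$ that are unramified outside $\Sigma\cup Q$ and lie in $\cL_v$ at each place above each $v\in\Sigma$. For every such $L$ and $Q$, we have
\begin{equation}
\label{eq:lower}
\dim\Sel^Q(L,V)\ge\mu(V)[L:F]-\dim V
\end{equation}
(see Section \ref{subsec:duality}). Our main theorem says that tame families attain this bound.

\begin{thm}
\label{thm:main}
Let $V$ be a module with a Selmer structure, and assume that $V$ is two-dimensional or multiplicity-free. Let $Q_0$ be a finite set of places, disjoint from $\Sigma$, such that $V$ is unramified outside $\Sigma\cup Q_0$. There is a constant $C$ with the following property. For every $n$, there are a cyclic extension $L/F$ of degree $p^n$ and a finite set $Q\supset Q_0$, disjoint from $\Sigma$, such that:
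\begin{enumerate}
\item $\Sigma$ splits completely in $L$, and $L/F$ is unramified outside $Q$,
\item $L$ has at most $C$ places above $Q$,
\item for every intermediate field $F\subset L'\subset L$,
\[
\big|\dim\Sel^Q(L',V)-\mu(V)[L':F]\big|\le C.
\]
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with vector bundles]
Faltings proved that a vector bundle on a curve is semistable if and only if its tensor product with some non-zero bundle has no cohomology \cite{faltings}. Raynaud had shown that, for a bundle of degree zero, a line bundle suffices in rank two but not in general \cite{raynaud}. Theorem \ref{thm:main} is a counterpart of Raynaud's positive result, with characters in place of line bundles. We make no claim for arbitrary $V$.
\end{rem}

\subsection{Applications to Greenberg's conjecture}
Let $E/F$ be an elliptic curve with a non-zero invariant differential $\omega$, and let $\omega_v$ be a N\'eron differential at $v$. Define
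\[
\Omega(E)=\prod_{v\in\Sigma}\int_{E(F_v)}|\omega|_v\cdot\prod_{v\notin\Sigma}|\omega/\omega_v|_v,
\]
which is independent of $\omega$ by the product formula. The $F$-isogeny class of $E$ is finite. Among the curves related to $E$ by an isogeny of $p$-power degree, choose $E_0$ with $\Omega(E_0)$ maximal, and put
\[
\mu(E)=\log_p\big(\Omega(E_0)/\Omega(E)\big).
\]
If $F=\Q$, $\Sigma=\{p,\infty\}$ and $E$ has good reduction at $p$, the ratio is that of the real N\'eron periods.

\begin{thm}
\label{thm:elliptic}
Let $E/F$ be any elliptic curve. There are constants $C$ and $a_0$ such that, for every $n$, there is a cyclic extension $L/F$ of degree $p^n$, split at $\Sigma$ and ramified at no more than $C$ primes, for which:
\begin{enumerate}
\item $\dim_{\F_p}\Sel_p(E_0/L)\le C$, and in particular $\rank E(L)\le C$,
\item $\big|\log_p\#\Sha(E/L)[p^a]-\mu(E)p^n\big|\le Ca$ for all $a\ge a_0$.
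\end{enumerate}
\end{thm}

Theorem \ref{thm:lattice} gives the analog of (1) for lattices in $p$-adic representations. It applies to each critical twist of each newform of weight $k\ge2$, including the Eisenstein-congruent newforms studied in \cite{wake}.

\begin{rems}[On earlier work]
At Eisenstein primes, cases of the cyclotomic conjecture were proved by Greenberg--Vatsal \cite{GV} and Trifkovi\'c \cite{trif}, and Lin--Yin \cite{LY} have announced the conjecture for odd ordinary Eisenstein primes. Geng--Zhai \cite{GZ} prove $\mu=0$ at all but finitely many primes for a given curve over $\Q$. He--Yan \cite{HY} prove the analytic form for $p=2,3$. We use none of these results.

Controlling Selmer groups by choosing tamely ramified primes is a method of Mazur and Rubin \cite{MR}. Smith \cite{smith} determines their distribution in twist families of prime degree, and the inequalities defining semistability are close to his ``favored'' condition. Kriz and Nordentoft \cite{KN} study the analytic side of tame families. What is at issue here is a bound uniform in $n$ for modules that may be reducible.
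\end{rems}

\subsection{The method}
There are no tamely ramified $\Z_p$-extensions. We imitate one by patching characters $\chi_n$ of order $p^n$ along an ultrafilter, a device we take from Scholze \cite{scholze} and Sweeting \cite{sweeting}. The result is a Selmer module over $\F\lb T\rb$ whose rank plays the role of $\mu$.

We choose the family so that this rank is minimal. We then replace $\chi_n$ by $\chi_n+m\psi_n$, where $m$ is a large power of $p$ and $\psi_n$ is ramified at one new prime $\q$. The obstruction to deforming a class $x$, paired with a dual class $y$, is a triple Massey product of $x$, $y$ and $\psi_n$. This is the relation between lifting and products found in \cite[Section 8]{wake} and \cite{LLSWW}. Reciprocity expresses the product through the Frobenius at $\q$, and Chebotarev's theorem makes it non-zero unless $x$ and $y$ take values in orthogonal submodules. This is how $\mu(V)$ appears.

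The hardest case is when $G_F$ acts on $V$ by scalars. Then the orthogonal submodules can move with the family, and a second deformation argument is needed.

\subsection{Notation}
Dimensions are over $\F$, and $h^i=\dim H^i$. Put $V^*=\Hom_\F(V,\mu_p\otimes\F)$ and
\[
R=\F\lb T\rb,\qquad R_m=R/T^m,\qquad K=R[1/T].
\]
We write $\ord$ for the $T$-adic order. Let $w$ be the number of $p$-power roots of unity in $F$. If $\kappa_{\mathrm{cyc}}$ is the $p$-adic cyclotomic character, the elements $\kappa_{\mathrm{cyc}}(g)-1$ for $g\in G_F$ generate the ideal $w\Z_p$.

In Part 1, we fix $V$ and $Q_0$ as in Theorem \ref{thm:main}. Let $F_1$ be the splitting field of $V\oplus\mu_p$, and let $\cU$ be the finite set of submodules and quotients of $V$. The letter $U$ denotes a module on which $G_{F_1}$ acts trivially, and $d=\dim U$.

\part{Selmer groups in tame families}

\section{Tame characters}
In this section, we recall what we need from duality and class field theory.

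\subsection{Duality}
\label{subsec:duality}
We use the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}. Let $M$ be a module over a number field $L$, with local conditions $\cL_u$ that are the unramified ones at almost all places $u$. The Selmer group and the dual Selmer group satisfy
\begin{equation}
\label{eq:GW}
\dim\Sel-\dim\Sel^*=h^0(L,M)-h^0(L,M^*)+\sum_u\big(\dim\cL_u-h^0(L_u,M)\big).
\end{equation}
If $u\nmid p\infty$ and $\cL_u=H^1(L_u,M)$, the term at $u$ equals $h^0(L_u,M^*)\ge0$.

For $W\subset V$, this gives $\dim\Sel^Q(L,W)\ge e(W)[L:F]-\dim W$. The map from this group to $\Sel^Q(L,V)$ has kernel of dimension at most $\dim V/W$, and \eqref{eq:lower} follows. We also have $e(V)=e(W)+e(V/W)$, by the exact sequences
\[
0\to W^{G_v}\to V^{G_v}\to (V/W)^{G_v}\to\cL_v(W)\to\cL_v(V)\to\cL_v(V/W)\to0.
\]

\subsection{Characters ramified at one prime}
For a finite set of places $Z\supset\Sigma$, let $B$ be the group of $b\in F^\times$ whose valuations outside $Z$ are divisible by $p^n$. Then $F_{Z,n}=F(\mu_{p^n},B^{1/p^n})$ is a finite Galois extension of $F$. The next lemma is a form of the Gras--Munnier criterion \cite{GM}.

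\begin{lem}
\label{lem:characters}
\hfill
\begin{enumerate}
\item If $\q\notin Z$ splits completely in $F_{Z,n}$, there is a character $\psi:G_F\to\Z/p^n\Z$ that is surjective on inertia at $\q$, unramified elsewhere, and trivial on $G_v$ for all $v\in Z$.
\item There are a prime $\q\notin\Sigma\cup Q_0$ and a character $\psi:G_F\to\Z/p^n\Z$ that is surjective on inertia at $\q$, unramified elsewhere, trivial on $G_v$ for $v\in\Sigma$, and satisfies $w\in\psi(G_v)$ for $v\in Q_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=\emptyset$ in case (1). In case (2), let $P=Q_0$ and $Z=\Sigma\cup Q_0$. Given $\q\notin Z$ of norm $1$ modulo $p^n$ and a surjection $\log_\q:\sO_\q^\times\to\Z/p^n\Z$, consider the character
\[
\prod_{v\in Z}F_v^\times\times\prod_{v\notin Z}\sO_v^\times\to\Z/p^n\Z,\qquad (u_v)\mapsto\log_\q(u_\q)+w\sum_{v\in P}v(u_v).
\]
Since $\Z/p^n\Z$ is self-injective, it extends to $\A_F^\times/F^\times(\A_F^\times)^{p^n}$ provided that
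\[
\log_\q(b)=-w\sum_{v\in P}v(b)\quad\text{for all }b\in B.
\]
Here $\log_\q(b)$ is the $p^n$-th power residue symbol, for some identification $\mu_{p^n}\cong\Z/p^n\Z$. An extension gives the required $\psi$. In case (1), both sides are zero.

In case (2), Kummer theory and Chebotarev's theorem provide $\q$ once the right side vanishes on those $b$ that are $p^n$-th powers in $F(\mu_{p^n})$. The classes of these $b$ lie in $H^1(\Gal(F(\mu_{p^n})/F),\mu_{p^n})$. This group is killed by each $\kappa_{\mathrm{cyc}}(g)-1$, hence by $w$. So $b^w$ is a $p^n$-th power in $F$, and the right side vanishes.
\end{proof}

\begin{defn}
An \emph{admissible pair} of level $n$ is a character $\chi:G_F\to\Z/p^n\Z$ and a finite set $Q\supset Q_0$, disjoint from $\Sigma$, such that:
\begin{enumerate}
\item $\chi$ is trivial on $G_v$ for $v\in\Sigma$, and is unramified outside $Q\setminus Q_0$,
\item $w\in\chi(G_v)$ for all $v\in Q$,
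\item $\chi$ is surjective on some inertia group.
\end{enumerate}
\end{defn}
By Lemma \ref{lem:characters}(2), admissible pairs with $\#Q=\#Q_0+1$ exist at every level.

\subsection{Twisted modules}
Fix an admissible pair of level $n$. For $m\le p^n$, let $\kappa=(1+T)^\chi:G_F\to R_m^\times$, and put
\[
U_m=U\otimes R_m(\kappa),\qquad U_m^\vee=\Hom_{R_m}(U_m,\mu_p\otimes R_m)=U^*\otimes R_m(\kappa^{-1}).
\]
Taking the coefficient of $T^{m-1}$ identifies $U_m^\vee$ with $(U_m)^*$. Multiplication by $T^{p^n-m}$ embeds $U_m$ in $U_{p^n}$. The latter is induced from the field cut out by $\chi$, which has at most $w$ places above each $v\in Q$. Hence
\begin{equation}
\label{eq:h0}
h^0(F,U_m)\le d,\qquad h^0(F_v,U_m)\le wd\quad(v\in Q),
\end{equation}
and likewise for $U_m^\vee$.

Let $\cG$ be the absolute Galois group of $F_1(\mu_{p^n},(F^\times)^{1/p^n})$, and let $\cG^0=\cG\cap\ker\chi$. Both are normal in $G_F$. The group $\cG^0$ acts trivially on $U_m$ and $U_m^\vee$, so cohomology classes restrict to homomorphisms on it.

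\begin{lem}
\label{lem:restriction}
There is an element $\sigma_0\in\cG$ with $\chi(\sigma_0)=w$. The kernel of restriction to $\cG^0$, on $H^1(F,U_m)$ and on $H^1(F,U_m^\vee)$, is killed by $T^w$.
\end{lem}
\begin{proof}
The field $F_2=F_1(\mu_{p^n})$ is unramified outside $\Sigma\cup Q_0$, so $\chi$ is surjective on $G_{F_2}$. Thus $(\Z/p^n\Z)/\chi(\cG)$ is a quotient of $G_{F_2}/\cG$. Conjugation by $G_F$ acts on this quotient trivially, and by Kummer theory it also acts through $\kappa_{\mathrm{cyc}}$. So the quotient is killed by $w$, which gives $\sigma_0$.

The image of $\sigma_0$ in $G_F/\cG^0$ is central, so $\sigma_0-1$ kills the cohomology of this group. It acts on the two modules by a unit times $T^w$. Now use inflation-restriction.
\end{proof}

\section{Patching}
In this section, we attach a Selmer module over $R$ to a sequence of admissible pairs, and show that its rank is semicontinuous.

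\subsection{Families}
Fix a non-principal ultrafilter on the positive integers. ``Almost all $n$'' refers to this ultrafilter. A \emph{family} $\bchi$ is a sequence of admissible pairs $(\chi_n,Q_n)$ of level $n$, defined for almost all $n$, with $s=\#Q_n$ independent of $n$.

We allow local conditions that depend on $T$. An \emph{$R$-structure} on $U$ is a choice of direct summands $\cM_v\subset H^1(F_v,U)\otimes R$ for $v\in\Sigma$. We put $e(U)=\sum_{v\in\Sigma}(\rank\cM_v-h^0(F_v,U))$. A Selmer structure gives the $R$-structure $\cL_v\otimes R$. We write $U^\rel$ when $\cM_v$ is the whole module for each $v$.

For $v\in\Sigma$, we have $H^1(F_v,U_m)=H^1(F_v,U)\otimes R_m$. For $m\le p^n$, define
\begin{align*}
H_n(U,m)&=\{x\in H^1(G_{F,\Sigma\cup Q_n},U_m): x_v\in\cM_v/T^m\ (v\in\Sigma)\},\\
H_n^\vee(U,m)&=\{y\in H^1(G_{F,\Sigma\cup Q_n},U_m^\vee): y_v\in\cM_v^\perp/T^m\ (v\in\Sigma),\ y_v=0\ (v\in Q_n)\}.
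\end{align*}
By \eqref{eq:GW} and \eqref{eq:h0},
\begin{equation}
\label{eq:index}
\big|\dim H_n(U,m)-\dim H_n^\vee(U,m)-e(U)m\big|\le d(1+ws).
\end{equation}
Let $\bH(U,m)$ be the ultraproduct of the $H_n(U,m)$, and let $\bH(U)=\varprojlim_m\bH(U,m)$. Define $\bH^\vee(U,m)$ and $\bH^\vee(U)$ in the same way. We write $x_m$ for the component of $x$ modulo $T^m$, and also for its representatives in $H_n(U,m)$.

\begin{prop}
\label{prop:control}
Let $(A_n(m),\bA(m),\bA)$ denote either $(H_n(U,m),\bH(U,m),\bH(U))$ or its dual version. Then $r=\dim_K\bA\otimes_RK$ is finite, and:
\begin{enumerate}
\item there is a constant $c$ such that, for almost all $n$, we have $\dim A_n(m)\le rm+c$ for all $m\le p^n$,
\item the image of $\bA\to\bA(m)$ has dimension at least $rm-d(1+ws)$,
\item the torsion of $\bA$ is killed by $T^d$, and if $x\in\bA$ is non-torsion, there is a $t$ with $T^{m-t}x_m\ne0$ for all $m\ge t$.
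\end{enumerate}
\end{prop}
\begin{proof}
Put $X_n=A_n(p^n)$. Multiplication by $T^{p^n-m}$ on coefficients induces a map $\iota_m:A_n(m)\to X_n[T^m]$, whose kernel has dimension at most $d$ by \eqref{eq:h0}.

We claim that its cokernel has dimension at most $d(1+ws)$. The reduction modulo $T^{p^n-m}$ of an element of $X_n[T^m]$ lies in $\ker\iota_{p^n-m}$. So, on a subspace of codimension at most $d$, the element comes from a class with coefficients modulo $T^m$. That class satisfies the conditions at $\Sigma$, because they are direct summands. In the dual case, its localization at each $v\in Q_n$ lies in a subspace of dimension at most $wd$, by \eqref{eq:h0}. The claim follows.

The dimension of $A_n(1)$ is bounded in $n$, since each place of $Q_n\setminus Q_0$ adds at most $d$ to $H^1$. So $X_n$ is a sum of boundedly many cyclic modules. For almost all $n$, we can therefore write
\[
X_n\cong R_{a_{1,n}}\oplus\dots\oplus R_{a_{r,n}}\oplus X_n',
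\]
where $r$ is constant, $\dim X_n'$ is bounded, and $a_{i,n}\to\infty$ along the ultrafilter. This gives (1) for this $r$, and shows that each $\bA(m)$ is finite.

We have $\iota_m(x\bmod T^m)=T^{m'-m}\iota_{m'}(x)$ for $x\in A_n(m')$ and $m'\ge m$. So the $\iota_m$ induce a map
\[
\iota:\bA\to\varprojlim_m\mathbf X[T^m]\cong R^r,
\]
where $\mathbf X$ is the ultraproduct of the $X_n$. Its kernel is killed by $T^d$ and its cokernel is torsion. Hence $r=\dim_K\bA\otimes_RK$, and (3) follows by considering $\iota(x)$.

Finally, if all $a_{i,n}\ge m'$, then $T^{m'-m}\iota_{m'}A_n(m')$ has dimension at least $rm-d(1+ws)$. So the image of $\bA(m')$ in $\bA(m)$ has at least this dimension for every $m'$. As these modules are finite, (2) follows.
\end{proof}

Write $r(U)$ and $r^\vee(U)$ for the ranks of $\bH(U)$ and $\bH^\vee(U)$. By \eqref{eq:index},
\begin{equation}
\label{eq:ranks}
r(U)-r^\vee(U)=e(U).
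\end{equation}
For a Selmer structure and a submodule $W\subset U$, the sequence
\begin{equation}
\label{eq:exact}
\bH(W)\to\bH(U)\to\bH(U/W)
\end{equation}
is exact, since it is exact for each $n$ and $m$.

Put $H_\Sigma(U)=\bigoplus_{v\in\Sigma}H^1(F_v,U)$. Localization gives maps $\loc:\bH(U)\to H_\Sigma(U)\otimes R$ and $\loc:\bH^\vee(U)\to H_\Sigma(U^*)\otimes R$. We write $\dia{-,-}$ for the $R$-bilinear sum of the local Tate pairings.

\subsection{Perturbations}
Let $m$ be a power of $p$. A family $\bchi'$ is an \emph{$m$-perturbation} of $\bchi$ if, for almost all $n$, we have $\chi_n'\equiv\chi_n\pmod m$ and $Q_n'$ is obtained from $Q_n$ by adding one prime. We write $\bH'$, $r'$ and so on for the objects attached to $\bchi'$.

The two families give the same module $U_m$. So $\bH(U,m)\subset\bH'(U,m)$. The codimension is at most $wd$, by \eqref{eq:h0} applied to $U(-1)$ at the new prime.

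\begin{lem}
\label{lem:semicontinuity}
There is an integer $a\ge0$, depending only on $\bchi$ and $U$, such that for every $m$-perturbation with $m>a$:
\begin{enumerate}
\item $r'(U)\le r(U)$,
\item if $r'(U)=r(U)$, then for each $x\in\bH(U)$ there is an $x'\in\bH'(U)$ with $x'_m=T^ax_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $a=c+wd+d(1+w(s+1))$, with $c$ as in Proposition \ref{prop:control}(1) for $\bchi$. By part (2) of that proposition for $\bchi'$, the cokernel of $\bH'(U)\to\bH'(U,m)$ has dimension at most $(r(U)-r'(U))m+a$. Both statements follow.
\end{proof}

Call $\bchi$ \emph{minimal} if $\sum_{U\in\cU}r(U)$ is as small as possible. Minimal families exist. By the lemma, for $m$ large, every $m$-perturbation of a minimal family is minimal and has the same rank $r(U)$ for each $U\in\cU$.

\section{Deforming a family}
In this section, we compute the first-order change in a Selmer class under a perturbation.

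\subsection{Linked classes}
Fix an isomorphism of groups $\mu_p\cong\F_p$. For $g,h\in\cG^0$, we can evaluate $y_m(g)\in U_m^\vee$ at $x_m(h)\in U_m$ to get an element $y_m(g)\cdot x_m(h)$ of $R_m$.

\begin{defn}
Classes $x\in\bH(U)$ and $y\in\bH^\vee(U)$ are \emph{linked} if there is an integer $t_0$ such that, for almost all $n$, there are $g,h\in\cG^0$ with $y_{t_0}(g)\cdot x_{t_0}(h)\ne0$.
\end{defn}

By Lemma \ref{lem:restriction}, a non-torsion class has the following property:
\begin{equation}
\label{eq:visible}
\text{for some $t$ and almost all $n$, its reduction modulo $T^t$ is non-zero on $\cG^0$.}
\end{equation}
In particular, if $\dim U=1$, any non-torsion $x$ and $y$ are linked.

\subsection{A reciprocity law}

\begin{prop}
\label{prop:key}
Let $U$ have an $R$-structure, and let $x\in\bH(U)$ and $y\in\bH^\vee(U)$ be linked. There is an integer $t$ such that, for every sufficiently large power $m$ of $p$, there is an $m$-perturbation $\bchi'$ with the following property.

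Suppose that $x'\in\bH'(U^\rel)$ satisfies $x'_m=T^ax_m$, where $0\le a<m-t$. Write
\[
\loc x'=T^a\loc x+T^mz,\qquad z\in H_\Sigma(U)\otimes R.
\]
Then $\ord\dia{z,\loc y}\le a+t$.
\end{prop}
\begin{proof}
Take $t=t_0+3w$ and $m>\max(t,w)$. We work at a level $n$ with $p^n\ge2m$; all statements hold for almost all $n$. Represent $x_m$ and $y_m$ by cocycles, again written $x$ and $y$.

\medskip\noindent\textbf{Step 1: lifting $y$.}
Let $N=U_m\oplus R_m$, with the action $g(u,b)=(gu+bx(g),b)$. Its dual $N^\vee=\Hom_{R_m}(N,\mu_p\otimes R_m)$ fits in an exact sequence
\[
0\to\mu_p\otimes R_m\to N^\vee\to U_m^\vee\to0.
\]
The obstruction to lifting $y$ to $N^\vee$ is $\pm x\cup y\in\mathrm{Br}(F)[p]\otimes R_m$. It is locally trivial everywhere: the conditions at $\Sigma$ are orthogonal, $y$ vanishes at $Q_n$, and both classes are unramified elsewhere. So it is zero.

Choose a cocycle $\tilde y:G_F\to N^\vee$ lifting $y$. Choose a finite Galois extension of $F$ through which $\chi_n$, $x$, $\tilde y$ and the actions on the modules factor. Let $Z\supset\Sigma\cup Q_n$ be a finite set containing its ramified places.

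\medskip\noindent\textbf{Step 2: choosing a Frobenius element.}
Put $\lambda=1+T^w$. If $\sigma\in\cG$ and $\chi_n(\sigma)=w$, then $\sigma$ acts on $U_m$ by $\lambda$ and fixes the vector $\nu_\sigma=(-x(\sigma),T^w)\in N$. Define
\[
\beta(\sigma)=\tilde y(\sigma)(\nu_\sigma)\in R_m.
\]
We claim that $\ord\beta(\sigma)<t$ for some such $\sigma$.

For $g,h\in\cG^0$, put $D(g,h)=y(g)\cdot x(h)-y(h)\cdot x(g)$. Let $\sigma_0$ be as in Lemma \ref{lem:restriction}. Conjugating $g$ by $\sigma_0$ multiplies $x(g)$ by $\lambda$ and $y(g)$ by $\lambda^{-1}$. Thus
\[
D(\sigma_0g\sigma_0^{-1},h)-\lambda D(g,h)=(\lambda^{-1}-\lambda)\,y(g)\cdot x(h).
\]
Since $x$ and $y$ are linked and $\ord(\lambda^{-1}-\lambda)\le2w$, there are $g,h\in\cG^0$ with $\ord D(g,h)<t_0+2w$.

The commutator $\gamma=ghg^{-1}h^{-1}$ acts trivially on $N$ and $N^\vee$, and $x(\gamma)=0$. The cocycle relation gives $\tilde y(\gamma)=(g-1)\tilde y(h)-(h-1)\tilde y(g)$, which is the functional $(u,b)\mapsto bD(g,h)$. Therefore
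\[
\beta(\gamma\sigma_0)=\beta(\sigma_0)+T^wD(g,h),
\]
and one of $\sigma_0$ and $\gamma\sigma_0$ proves the claim. Call it $\sigma$.

\medskip\noindent\textbf{Step 3: the perturbation.}
By Chebotarev's theorem, there is a prime $\q\notin Z$ with a Frobenius element that agrees with $\sigma$ on the compositum of $F_{Z,n}$ and the field of Step 1. Since $\sigma\in\cG$, this prime splits completely in $F_{Z,n}$. Take $\psi$ from Lemma \ref{lem:characters}(1), and set
\[
\chi_n'=\chi_n+m\psi,\qquad Q_n'=Q_n\cup\{\q\}.
\]
This pair is admissible. Indeed, $\chi_n'$ and $\chi_n$ agree on $G_v$ for $v\in Z$, and $\chi_n'$ takes a value congruent to $w$ modulo $m$ on $G_\q$.

\medskip\noindent\textbf{Step 4: reciprocity.}
Let $x'$ be as in the statement. Choose cocycles $\xi$ and $\xi'$ representing $x_{2m}$ and $x'_{2m}$, whose reductions modulo $T^m$ are $x$ and $T^ax$. Write $\xi'=T^a\xi+T^m\zeta$, where $\zeta:G_F\to U_m$ is a cochain. Since $\kappa'\equiv\kappa\cdot(1+T^m\psi)\pmod{T^{2m}}$, we have
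\[
\zeta(gh)=\zeta(g)+g\zeta(h)+T^a\psi(g)\,gx(h)\qquad(g,h\in G_F).
\]
It follows that
\[
\tilde\zeta(g)=\big(\zeta(g)-T^a\psi(g)x(g),\ -T^a\psi(g)\big)
\]
is a cocycle with values in $N$. The local invariants of $\tilde\zeta\cup\tilde y$ sum to zero, and we compute them.

For $v\in Z$, the character $\psi$ vanishes on $G_v$, so the invariant is that of $\zeta|_{G_v}\cup y$. For $v\in\Sigma$, the class of $\zeta|_{G_v}$ is $z_v\bmod T^m$, so these places contribute $\dia{z,\loc y}\bmod T^m$. For $v\in Q_n$, we get zero because $y_v=0$. At every other place except $\q$, both classes are unramified and we get zero.

At $\q$, the module $N$ and the class $\tilde y$ are unramified. Let $\tau$ lift a generator of tame inertia. By the formula for the tame pairing, the invariant is $\tilde y(\sigma)(\tilde\zeta(\tau))$, up to a factor in $\F_p^\times$. The vector $\tilde\zeta(\tau)=(u,b)$ is fixed by $\sigma$, because the norm of $\q$ is $1$ modulo $p$. This says that $T^wu=-bx(\sigma)$, so $T^w\tilde\zeta(\tau)=b\nu_\sigma$. Also $b=-T^a\psi(\tau)$, and $\psi(\tau)$ is a unit.

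Altogether,
\[
T^w\dia{z,\loc y}\equiv(\text{unit})\cdot T^a\beta(\sigma)\pmod{T^m}.
\]
The right side has order less than $a+t<m$, which proves the proposition.
\end{proof}

\begin{cor}
\label{cor:unlinked}
If $\bchi$ is minimal and $U\in\cU$, then no $x\in\bH(U)$ is linked to any $y\in\bH^\vee(U)$.
\end{cor}
\begin{proof}
Otherwise, take $\bchi'$ from Proposition \ref{prop:key} with $m$ large, and take $x'\in\bH'(U)$ from Lemma \ref{lem:semicontinuity}(2). Both $\loc x$ and $\loc x'$ lie in the direct summand $\bigoplus_v\cL_v\otimes R$, so $z$ does too. Then $\dia{z,\loc y}=0$, contrary to the proposition.
\end{proof}

\section{Proof of the main theorem}
Fix a minimal family $\bchi$. It is enough to prove that
\begin{equation}
\label{eq:goal}
r(V)\le\mu(V).
\end{equation}
Indeed, let $L_i$ be the field cut out by $\chi_{n'}$ modulo $p^i$. By Shapiro's lemma, $H_{n'}(V,p^i)=\Sel^{Q_{n'}}(L_i,V)$. By \eqref{eq:goal} and Proposition \ref{prop:control}(1), this has dimension at most $\mu(V)p^i+c$ for almost all $n'$ and all $i\le n'$. Given $n$, choose such an $n'\ge n$, and take $L=L_n$ and $Q=Q_{n'}$. There are at most $ws$ places of $L$ above $Q$, and the lower bound is \eqref{eq:lower}.

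\subsection{Multiplicity-free modules}
Let $\F[G_F]$ act on $U^*\otimes R_m$ through the first factor. The $R_m$-span of $y_m(\cG^0)$ is stable under this action, because $y_m(\gamma g\gamma^{-1})=\kappa(\gamma)^{-1}\gamma\, y_m(g)$.

\begin{lem}
\label{lem:linking}
Let $U\in\cU$, let $S\subset U^*$ be a simple submodule, and let $\alpha\in\F[G_F]$ satisfy $\alpha U^*\subset S$. Then $x\in\bH(U)$ and $y\in\bH^\vee(U)$ are linked if:
\begin{enumerate}
\item $\alpha y_t(\cG^0)\ne0$ for some $t$ and almost all $n$, and
\item the image $\bar x$ of $x$ in $\bH(U/S^\perp)$ is non-torsion.
\end{enumerate}
\end{lem}
\begin{proof}
Increase $t$ so that \eqref{eq:visible} holds for $\bar x$, and work modulo $T^{2t}$. There are $g,h\in\cG^0$ such that $\alpha y(g)$ and $\bar x(h)$ have order less than $t$. Let $f\in S$ and $u\in U/S^\perp$ be their leading coefficients. Since $S$ is simple, some $\gamma\in G_F$ has $(\gamma f)(u)\ne0$. Then $\gamma\alpha y(g)\in S\otimes R_{2t}$ pairs non-trivially with $x(h)$. This element lies in the span of $y(\cG^0)$, so the classes are linked.
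\end{proof}

\begin{prop}
\label{prop:multfree}
If $U\in\cU$ is one-dimensional, or is a multiplicity-free submodule of $V$, then $r(U)\le\mu(U)$.
\end{prop}
\begin{proof}
We use induction on $\dim U$. Suppose that $r(U)>\mu(U)$. Then $r^\vee(U)>0$ by \eqref{eq:ranks}. Choose a non-torsion $y\in\bH^\vee(U)$, and take $t$ as in \eqref{eq:visible}.

For almost all $n$, let $f\in U^*$ be the leading coefficient of a non-zero element of $y_t(\cG^0)$. Since $U^*$ is finite, we may take $f$ independent of $n$. Choose a simple submodule $S\subset\F[G_F]f$, and an element $\alpha_1\in\F[G_F]$ with $0\ne\alpha_1f\in S$.

The composition factors of $U^*$ are distinct. By the Chinese remainder theorem, some $\alpha_2\in\F[G_F]$ acts as $1$ on $S$ and as $0$ on the other factors. Then $\alpha_2^d$ maps $U^*$ into $S$ and is the identity on $S$. So $\alpha=\alpha_2^d\alpha_1$ satisfies condition (1) of Lemma \ref{lem:linking}.

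By induction, $r(S^\perp)\le\mu(S^\perp)\le\mu(U)<r(U)$. By \eqref{eq:exact}, some $x\in\bH(U)$ satisfies condition (2). This contradicts Corollary \ref{cor:unlinked}.
\end{proof}

This proves \eqref{eq:goal} for multiplicity-free $V$.

\subsection{Self-extensions of a character}
It remains to treat the case where $\dim V=2$ and both composition factors are the same character $\theta$. For the rest of the section, suppose for a contradiction that $r(V)>\mu(V)$. Then $r(V)$ and $r^\vee(V)$ are both positive.

Let $W\subset V$ be a stable line. By \eqref{eq:exact} and Proposition \ref{prop:multfree},
\[
r(V)\le\max(e(W),0)+\max(e(V/W),0).
\]
The right side is at most $\mu(V)$ if $e(W)\ge0$ or $e(V/W)\le0$. Hence
\begin{equation}
\label{eq:stable}
e(W)\le-1\quad\text{and}\quad e(V/W)\ge1\qquad\text{for every stable line }W.
\end{equation}
In particular, $r(W)=0$ and $r^\vee(V/W)=0$, by Proposition \ref{prop:multfree} and \eqref{eq:ranks}.

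Suppose first that some $\gamma\in G_F$ does not act on $V$ by a scalar. Put $S=W^\perp$, and let $\alpha$ be $\gamma$ minus its eigenvalue on $V^*$. Then $\alpha$ induces a linear isomorphism from $W^*=V^*/S$ to $S$.

A class in the kernel of $H_n^\vee(V,m)\to H_n^\vee(W,m)$ comes from a class with coefficients in $(V/W)_m^\vee$. That class satisfies the conditions at $\Sigma$. By \eqref{eq:h0}, its multiple by $T^{2w}$ also vanishes at $Q_n$. Since $r^\vee(V/W)=0$, the kernel is killed by a fixed power of $T$.

So a non-torsion $y\in\bH^\vee(V)$ has non-torsion image in $\bH^\vee(W)$, and \eqref{eq:visible} gives condition (1) of Lemma \ref{lem:linking}. Any non-torsion $x\in\bH(V)$ satisfies condition (2), since $r(W)=0$. This contradicts Corollary \ref{cor:unlinked}.

\subsection{The scalar case}
Now let $V=\theta\otimes\F^2$, so that $\bH(V^\rel)=\bH(\theta^\rel)\otimes_RR^2$.

\begin{lem}
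\label{lem:pure}
For any minimal family with $r^\vee(V)>0$ and any $x\in\bH(V)$, the two components of $x$ are linearly dependent in $\bH(\theta^\rel)\otimes_RK$.
\end{lem}
\begin{proof}
Suppose that they are independent. Let $P_t$ be the set of surjective linear forms $\ell:R^2\to R$ with $T^w\ell(x)_t=0$. These sets are compact and decreasing, and their intersection is empty. So $P_t$ is empty for some $t$.

By Lemma \ref{lem:restriction}, for almost all $n$, no surjective form kills $x_t(\cG^0)$. By the theory of elementary divisors, the span of $x_m(\cG^0)$ then contains $T^{t-1}V_m$ for each $m\ge t$. So $x$ is linked to every non-torsion $y\in\bH^\vee(V)$, by \eqref{eq:visible}. This contradicts Corollary \ref{cor:unlinked}.
\end{proof}

Thus each Selmer class lies on a line in $K^2$. When the family is perturbed, this line can move, but only in one direction. We use \eqref{eq:stable} to find a dual class that does not see the motion.

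Take a non-torsion $x\in\bH(V)$. By the lemma, after multiplying by a power of $T$, we may write $x=x_1\otimes u_1$, where $u_1,u_2$ is a basis of $R^2$. (In this subsection, the subscripts $1$ and $2$ label components.) Give $\theta$ the $R$-structure
\[
\cM_v=\{h\in H^1(F_v,\theta)\otimes R:\ h\otimes u_1\in\cL_v\otimes R\}.
\]
Then $x_1\in\bH(\theta)$. If $W$ is the line spanned by $u_1$ modulo $T$, then $\cM_v/T\subset\cL_v(W)$, so $e(\theta)\le e(W)\le-1$. By \eqref{eq:ranks}, we get $r^\vee(\theta)\ge2$.

Put $H=H_\Sigma(\theta)\otimes K$, and consider the subspace
\[
Y=\bigoplus_{v\in\Sigma}(\cL_v\otimes K)+K\cdot(\loc x_1\otimes u_2)\subset H\otimes_KK^2.
\]
The space $\{h\in H:h\otimes u_1\in Y\}$ contains $\bigoplus_v\cM_v\otimes_RK$ with codimension at most one. Since $r^\vee(\theta)\ge2$, there is a non-torsion $y\in\bH^\vee(\theta)$ with $\loc y$ orthogonal to this space. So there is a linear form $\Phi$ on $H\otimes_KK^2$ with
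\[
\Phi(Y)=0,\qquad\Phi(h\otimes u_1)=\dia{h,\loc y}.
\]

The classes $x_1$ and $y$ are linked. Let $m$ be a large power of $p$, and let $\bchi'$ be the perturbation given for them by Proposition \ref{prop:key}. Below, $O(1)$ is bounded independently of $m$. The family $\bchi'$ is minimal and has the same ranks as $\bchi$. By Lemma \ref{lem:semicontinuity}, there is a class
\[
x'=x_1'\otimes u_1+x_2'\otimes u_2\in\bH'(V)\quad\text{with}\quad(x_1')_m=T^a(x_1)_m,\quad(x_2')_m=0,
\]
where $a=O(1)$. Write $\loc x_1'=T^a\loc x_1+T^mz$. By Proposition \ref{prop:key},
\begin{equation}
\label{eq:small}
\ord\dia{z,\loc y}=O(1).
\end{equation}

On the other hand, Lemma \ref{lem:pure} applies to $\bchi'$. So $b_1x_1'+b_2x_2'$ is torsion for some $b_1,b_2\in R$, not both divisible by $T$. By Proposition \ref{prop:control}(3), it is killed by $T$. Reducing modulo $T^m$ gives $T^{a+1}b_1(x_1)_m=0$. The same proposition, applied to $x_1$, now shows that $\ord b_1\ge m-O(1)$. Hence $b_2$ is a unit for large $m$.

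Since $\loc$ kills torsion, we have
\[
\loc x_2'=-b_1b_2^{-1}\loc x_1'=-b_1b_2^{-1}\big(T^a\loc x_1+T^mz\big).
\]
The vectors $\loc x'$, $\loc x$ and $\loc x_1\otimes u_2$ all lie in $Y$. It follows that $z\otimes u_1-b_1b_2^{-1}z\otimes u_2\in Y$. Applying $\Phi$, we obtain
\[
\dia{z,\loc y}=b_1b_2^{-1}\Phi(z\otimes u_2).
\]
The vector $z$ is integral and $\Phi$ does not depend on $m$, so the right side has order at least $m-O(1)$. This contradicts \eqref{eq:small} for large $m$, and completes the proof of Theorem \ref{thm:main}. \qed

\part{Applications}

\section{Choosing the lattice}
In this section, we show that an isogeny class contains a member with semistable residual representation, and apply Theorem \ref{thm:main} to it.

\subsection{Elliptic curves}
Let $\phi:E\to E'$ be an isogeny of $p$-power degree. Write $\phi_v$ for the induced map on $F_v$-points. At places not above $p$, the isogeny pulls back N\'eron differentials to N\'eron differentials. Comparing Haar measures at the places in $\Sigma$ gives
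\begin{equation}
\label{eq:period}
\frac{\Omega(E')}{\Omega(E)}=\prod_{v\in\Sigma}\frac{\#\coker\phi_v}{\#\ker\phi_v}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $V=E_0[p]$, with $\cL_v$ the image of $E_0(F_v)/p$. For a submodule $W$ with isogeny $\phi:E_0\to E_0/W$, the induced condition is
\[
\ker\big(H^1(F_v,W)\to H^1(F_v,E_0)\big)\cong\coker\phi_v.
\]
By \eqref{eq:period}, we have $e(W)=\log_p(\Omega(E_0/W)/\Omega(E_0))\le0$. So $\mu(V)=0$. Apply Theorem \ref{thm:main}, with $Q_0$ the set of places of bad reduction outside $\Sigma$. Since $\Sel_p(E_0/L)\subset\Sel^Q(L,V)$, this proves (1).

For (2), all implied constants are independent of $n$ and $a$. By (1) and induction on $a$, we have $\log_p\#\Sel_{p^a}(E_0/L)=O(a)$. The same bound holds for the Selmer group of any isogeny from $E_0$ whose kernel is killed by $p^a$, since that group maps to $\Sel_{p^a}(E_0/L)$ with kernel of order at most $p^{2a}$.

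Fix $\phi:E\to E_0$ of degree $p^{a_0}$, with $a_0\ge1$, and let $\hat\phi$ be its dual. Cassels' formula \cite{cassels} states that
\[
\frac{\#\Sel_\phi(E/L)}{\#\Sel_{\hat\phi}(E_0/L)}=\frac{\#E(L)[\phi]}{\#E_0(L)[\hat\phi]}\prod_u\frac{\#\coker\phi_u}{\#\ker\phi_u},
\]
where $u$ runs over the places of $L$. The places above $\Sigma$ contribute $p^{\mu(E)p^n}$, by \eqref{eq:period}. The other places of good reduction contribute $1$. The remaining places are bounded in number, and each contributes a factor between $p^{-a_0}$ and $p^{2a_0}$. Hence
\[
\log_p\#\Sel_\phi(E/L)=\mu(E)p^n+O(1).
\]

For $a\ge a_0$, write $p^a=\phi'\circ\phi$. The sequence
\[
E_0(L)[\phi']\to\Sel_\phi(E/L)\to\Sel_{p^a}(E/L)\to\Sel_{\phi'}(E_0/L)
\]
is exact, so $\log_p\#\Sel_{p^a}(E/L)=\mu(E)p^n+O(a)$. Finally, $\log_p\#(E(L)/p^a)=O(a)$ by (1), and (2) follows.
\end{proof}

\subsection{Critical representations}
Let $\sO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. Let $\mathcal V$ be an irreducible representation of $G_F$ over $\sO[1/p]$, unramified outside $\Sigma\cup Q_0$. Choose subspaces $H_v\subset H^1(F_v,\mathcal V)$ for $v\in\Sigma$ such that
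\begin{equation}
\label{eq:critical}
\sum_{v\in\Sigma}\big(\dim H_v-\dim H^0(F_v,\mathcal V)\big)=0,
\end{equation}
with dimensions taken over $\sO[1/p]$. For a stable lattice $M$, put $A=\mathcal V/M$, and let $\cL_v(A)\subset H^1(F_v,A)$ be the image of $H_v$. Define $\Sel^Q(L,A)$ as in Section \ref{subsec:formula}.

For example, let $F=\Q$ and $\Sigma=\{p,\infty\}$. Let $\mathcal V$ be a critical twist of the representation attached to a newform of weight $k\ge2$, and let $H_p$ be the Bloch--Kato subspace $H^1_f$. The two terms of \eqref{eq:critical} are then $1$ and $-1$.

\begin{thm}
\label{thm:lattice}
Assume that $\mathcal V$ is two-dimensional or has multiplicity-free reduction. There are a stable lattice $M$ and a constant $C$ such that, for every $n$, there is a cyclic extension $L/F$ of degree $p^n$ and a set $Q\supset Q_0$ satisfying (1) and (2) of Theorem \ref{thm:main}, with
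\[
\dim\Sel^Q(L,\mathcal V/M)[\varpi]\le C.
\]
\end{thm}
\begin{proof}
For a finite submodule $W\subset A$, let $\cL_v(W)$ be the preimage of $\cL_v(A)$. Define $e_A(W)$ as before, using lengths in place of dimensions.

Let $W\subset W'\subset A$ be finite, and put $A'=A/W$. The map $\cL_v(A)\to\cL_v(A')$ is surjective. The cohomology sequence of
\[
0\to W'\to A\oplus W'/W\to A'\to0
\]
then shows that $\cL_v(W')$ maps onto the condition induced on $W'/W$ by $A'$. As in Section \ref{subsec:duality}, it follows that
\begin{equation}
\label{eq:additive}
e_A(W')=e_A(W)+e_{A'}(W'/W).
\end{equation}

The exact sequence
\[
0\to H^0(F_v,A)/\varpi\to\cL_v(A[\varpi])\to\cL_v(A)[\varpi]\to0
\]
shows that $e_A(A[\varpi])$ equals the sum in \eqref{eq:critical}, so it is zero for every lattice.

Fix a lattice $M_0$. By \eqref{eq:additive}, the number $e_{\mathcal V/M_0}(M/M_0)$, for stable $M\supset M_0$, depends only on the homothety class of $M$. There are finitely many such classes, since $\mathcal V$ is irreducible. Choose $M$ maximizing this number. By \eqref{eq:additive} again, $A[\varpi]$ is semistable.

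Now apply Theorem \ref{thm:main} to $A[\varpi]$. The map $\Sel^Q(L,A[\varpi])\to\Sel^Q(L,A)[\varpi]$ is surjective, and the theorem follows.
\end{proof}

\end{document}
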